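\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\pdeg}{\operatorname{par-deg}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\baselineskip=15pt

\title[Pullback and direct image of parabolic objects]{An elementary approach to pullback and
direct image of parabolic Higgs bundles and connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short algebraic proof that a parabolic bundle, Higgs bundle or connection with real
weights is semistable, or polystable, exactly when its pullback or its direct image under a
ramified covering of curves is. This contains the main theorem of Alfaya and Biswas. The proof
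rests on one inequality for the degree of a sum of subbundles. We also reprove the compatibility
of both operations with the nonabelian Hodge correspondence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite set $D$ of points on a compact connected Riemann surface $X$. Following Mehta and
Seshadri \cite{MS}, a parabolic bundle $E_*$ on $(X,D)$ consists of a holomorphic vector bundle
$E$ and, for each $x\in D$, a flag in the fiber $E_x$ whose steps carry real weights:
$$
E_x=E_x^1\supsetneq E_x^2\supsetneq\cdots\supsetneq E_x^{n_x}\supsetneq 0,
\qquad 0\le\alpha_x^1<\alpha_x^2<\cdots<\alpha_x^{n_x}<1 .
$$
One may add a Higgs field or a logarithmic connection $E\to E\otimes K_X(D)$ whose residues
preserve the flags. The resulting parabolic Higgs bundles and parabolic connections are the two
sides of Simpson's nonabelian Hodge correspondence for $X\setminus D$ \cite{Si}.

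Consider nonconstant holomorphic maps $f:Y\to X$ and $\phi:X\to Z$ of compact connected Riemann
surfaces. Put $B=f^{-1}(D)$ and $\Delta=\phi(D\cup R)$, where $R$ is the set of ramification
points of $\phi$. Alfaya and Biswas \cite{AB} constructed the pullback to $(Y,B)$ and the direct
image on $(Z,\Delta)$ of all three kinds of objects, and determined how stability behaves under
these operations. For semistability they use the Harder--Narasimhan filtration. For polystability
they use parabolic tensor products, the socle, and the existence of projectively flat unitary
connections on polystable parabolic bundles \cite{MS,Biq}.

Algebraic arguments are known in related settings. Kempf \cite{Ke} showed that a finite pullback
of an ordinary stable bundle is polystable in characteristic zero; see also
\cite[Lemmas 3.2.2 and 3.2.3]{HL}. The usual method descends first the maximal destabilizing
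subsheaf and then the socle. Patel and Wei{\ss}mann \cite{PW} apply it to twisted Higgs sheaves
without parabolic structure. Biswas, Kumar and Parameswaran \cite{BKP} use the socle and an
averaged splitting to show that the parabolic bundle $\phi_*\mathcal O_X$ is polystable. For
rational weights, the operations can also be transferred to root stacks \cite{DJ,BG}.

We prove the following by a single argument that covers the three kinds of objects and all real
weights.

\begin{theorem}[Theorem \ref{thm:pull} and Theorem \ref{thm:push}]\label{thm:A}
Let $V$ be a parabolic bundle, a parabolic Higgs bundle or a parabolic connection on $(X,D)$.
\begin{enumerate}
\item If one of $V$, $f^*V$, $\phi_*V$ is semistable, then all three are.
\item If one of $V$, $f^*V$, $\phi_*V$ is polystable, then all three are.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{AB}, which asserts (2) for parabolic bundles only, and for
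$\phi_*$ in one direction only. (We refer throughout to the March 2023 version of \cite{AB}. That
$\phi_*$ preserves polystability of parabolic Higgs bundles is also known; see \cite{ABM}.)

The point of the proof is that a sum of stable subobjects of slope $c$, inside an arbitrary
object, has slope at least $c$, and is polystable if its slope equals $c$. Applied to the Galois
conjugates of one stable subobject of $f^*V$, this gives semistability and polystability in the
same step. So we need no Harder--Narasimhan filtration, no socle, and not even an upper bound for
the slopes of subobjects. Tensor products of parabolic bundles, stacks and existence theorems for
metrics are not needed either. The outside inputs are Galois theory and the formulas of
Riemann--Roch and Riemann--Hurwitz.

The individual ingredients are classical. We encode parabolic structures by valuations, which is
a restatement of Simpson's filtered bundles \cite{Si} in the language of adelic vector bundles
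\cite{CM}. The inequality \eqref{eq:parallelogram} is the parabolic form of the parallelogram
inequality used by Stuhler \cite{St} and Grayson \cite{Gr}. Summing conjugates is the idea behind
Clifford's theorem \cite{Cl}; in \cite{PW} it serves to describe a pullback already known to be
polystable. Averaging a projection is Maschke's argument, used as in \cite{BKP}. Passage to a
Galois closure occurs in \cite{AB,BKP,PW}. The saving here comes from running Clifford's argument
before any semistability is known.

The same valuations give a brief proof of the second theorem of Alfaya and Biswas
\cite[Theorem 1.2]{AB}. Here we follow their plan of comparing orders of growth.

\begin{theorem}[Theorem \ref{thm:hodge}]\label{thm:B}
If a parabolic Higgs bundle and a parabolic connection on $(X,D)$ are matched by the nonabelian
Hodge correspondence, then so are their pullbacks to $(Y,B)$, and so are their direct images on
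$(Z,\Delta)$.
\end{theorem}

Section \ref{sec:objects} sets up the valuations and proves the statement on sums of subobjects.
Pullbacks are treated in Section \ref{sec:pull}, direct images in Section \ref{sec:push}, and
harmonic bundles in Section \ref{sec:hodge}.

\section{Parabolic bundles, Higgs bundles and connections}\label{sec:objects}

\subsection{Parabolic bundles}

Let $E_*$ be a parabolic bundle of rank $r$ on $(X,D)$. At points outside $D$ we use the trivial
flag with weight $0$, so $D$ may be enlarged at will. The \emph{weight} of a nonzero vector in
$E_x$ is the largest weight of a step containing it.

The meromorphic sections of $E$ form an $r$-dimensional vector space $V$ over the function field
$\CC(X)$. An \emph{adapted frame} at $x$ is a basis $e_1,\dots,e_r$ of $V$ which is a holomorphic
frame near $x$ and is such that every step of the flag at $x$ is spanned by some of the $e_i(x)$.
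Let $\alpha_i$ be the weight of $e_i(x)$, and define
\begin{equation}\label{eq:val}
v_x\Big(\sum_i a_ie_i\Big)=\min_i\,(\ord_x a_i+\alpha_i),\qquad a_i\in\CC(X).
\end{equation}
This does not depend on the frame. Indeed, if $t$ is a local parameter at $x$ and $s=t^ks'$ with
$s'$ holomorphic and nonzero at $x$, then $v_x(s)$ is $k$ plus the weight of $s'(x)$. We have
$$
v_x(as)=\ord_x a+v_x(s),\qquad v_x(s+s')\ge\min\{v_x(s),v_x(s')\}.
$$

The valuations $v_x$ determine $E_*$. A section is holomorphic at $x$ when $v_x(s)\ge0$, and the
step of weight $\alpha$ consists of the values at $x$ of the sections with $v_x(s)\ge\alpha$. We
therefore denote the parabolic bundle by $V$ as well. The usual notions take the following form.
\begin{itemize}
\item A morphism is a linear map $u$ such that $v_x(u(s))\ge v_x(s)$ for all $x$ and $s$.
\item On a direct sum, $v_x(s,s')=\min\{v_x(s),v_x(s')\}$. For parabolic bundles, the symbol
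$\oplus$ always includes this condition.
\item Subbundles correspond to linear subspaces of $V$, and the induced parabolic structure is
given by restricting the $v_x$.
\end{itemize}
An adapted frame of a subbundle extends to one of $E$: complete it to a basis in each quotient
$E_x^j/E_x^{j+1}$, and lift.

The \emph{parabolic degree} $\pdeg V$ is $\deg E$ plus the sum of the weights $\alpha_i$ over all
$i$ and all points. For $0<\alpha<1$, let $V^\alpha\subset E$ be the sheaf of sections with
$v_x\ge\alpha$ at the points of $D$. Its colength in $E$ is the number of weights $\alpha_i<\alpha$
at these points. Integration gives the formula of Maruyama and Yokogawa \cite{MY}:
\begin{equation}\label{eq:integral}
\pdeg V=\int_0^1\deg V^\alpha\,d\alpha+r\cdot\#D .
\end{equation}

\begin{lemma}\label{lem:degree}
Let $u:V\to Q$ be a morphism that is surjective as a map of vector spaces, and let $N$ be its
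kernel. Then $\pdeg Q\ge\pdeg V-\pdeg N$. If $N=0$ and equality holds, then $u$ is an isomorphism
of parabolic bundles.
\end{lemma}

\begin{proof}
The sequence $0\to N^\alpha\to V^\alpha\to Q^\alpha$ is exact, and the last map has a cokernel of
finite length $\ell(\alpha)$. By \eqref{eq:integral},
$$
\pdeg Q-\pdeg V+\pdeg N=\int_0^1\ell(\alpha)\,d\alpha\ge0 .
$$
Suppose that $N=0$ and that $v_x(u(s))>v_x(s)$ for some $x$ and $s$. We may assume that $x\in D$
and, multiplying $s$ by a power of $t$, that $0\le v_x(s)<1$. For all $\alpha$ slightly larger
than $v_x(s)$, the stalk of $Q^\alpha$ at $x$ contains $u(s)$ while that of $V^\alpha$ does not
contain $s$. So $\ell(\alpha)>0$ on an interval, and the inequality is strict.
\end{proof}

\subsection{Parabolic Higgs fields and connections}

Let $\Omega_X$ be the one-dimensional $\CC(X)$-space of meromorphic $1$-forms. We extend $v_x$ to
$V\otimes\Omega_X$ by $v_x(s\otimes dt/t)=v_x(s)$, which does not depend on $t$.

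Fix $\lambda\in\{0,1\}$. An \emph{object} on $(X,D)$ is a parabolic bundle $V$ with an additive
map $\nabla:V\to V\otimes\Omega_X$ which satisfies
$\nabla(as)=a\nabla s+\lambda\,s\otimes da$, is holomorphic outside $D$, and satisfies
\begin{equation}\label{eq:log}
v_x(\nabla s)\ge v_x(s)\qquad\text{for all } x\in X,\ s\in V.
\end{equation}
Since $\ord_x(t\,da/dt)\ge\ord_x a$, the inequality for $s$ implies the inequality for every
multiple $as$. Hence it is enough to test \eqref{eq:log} on an adapted frame. There it says that
$\nabla$ has at most a logarithmic pole at $x$ and that its residue preserves the flag. Thus the
objects are the parabolic Higgs bundles if $\lambda=0$, and the parabolic connections if
$\lambda=1$. Parabolic bundles are the case $\lambda=0$, $\nabla=0$.

Morphisms of objects are required to commute with $\nabla$. A \emph{subobject} is a subspace
$W\subset V$ with $\nabla W\subset W\otimes\Omega_X$, that is, an invariant subbundle with its
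induced parabolic structure. Sums and intersections of subobjects, taken as subspaces, are
subobjects.

The \emph{slope} of a nonzero object is $\mu(V)=\pdeg V/\rank V$. It is \emph{semistable}
(respectively, \emph{stable}) if $\mu(W)\le\mu(V)$ (respectively, $\mu(W)<\mu(V)$) for all
subobjects $0\ne W\subsetneq V$. It is \emph{polystable} if it is a direct sum of stable objects
of equal slope. Note that
\begin{equation}\label{eq:stable}
\text{every object $V\ne0$ has a stable subobject $W$ with $\mu(W)\ge\mu(V)$.}
\end{equation}
Indeed, take $W$ of least rank among the nonzero subobjects of slope at least $\mu(V)$.

\subsection{Sums of subobjects}

\begin{proposition}\label{prop:sum}
Fix $c\in\mathbb R$ and put $\delta(W)=\pdeg W-c\cdot\rank W$. Let $T,W_1,\dots,W_n$ be
subobjects of any object, with each $W_i$ semistable of slope $c$, and let
$S=T+W_1+\dots+W_n$. Then
$$
\delta(S)\ge\delta(T).
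$$
If equality holds and the $W_i$ are stable, then $S$ is the direct sum of $T$ and some of the
$W_i$.
\end{proposition}

\begin{proof}
Adding the $W_i$ one at a time, we reduce to a single subobject $W$. The kernel of the addition
morphism $T\oplus W\to T+W$ is isomorphic to $T\cap W$. Lemma \ref{lem:degree} gives
\begin{equation}\label{eq:parallelogram}
\delta(T+W)\ge\delta(T)+\delta(W)-\delta(T\cap W).
\end{equation}
Here $\delta(W)=0$, and $\delta(T\cap W)\le0$ because $W$ is semistable. This proves the
inequality.

If $\delta(T+W)=\delta(T)$, then $\delta(T\cap W)=0$ and \eqref{eq:parallelogram} is an equality.
For stable $W$ it follows that $T\cap W$ is $W$ or $0$. In the first case $T+W=T$. In the second
case $T+W=T\oplus W$ by the last part of Lemma \ref{lem:degree}.
\end{proof}

\begin{corollary}\label{cor:sum}\mbox{}
\begin{enumerate}
\item Let $V$ be polystable and let $T\subsetneq V$ be a subobject of the same slope. Then $T$ is
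a direct summand of $V$, and whenever $V=T\oplus P$, the object $P$ is polystable of slope
$\mu(V)$.
\item A direct sum $V_1\oplus\dots\oplus V_n$ of objects of equal slope is semistable
(respectively, polystable) if and only if every $V_i$ is. In particular, polystable objects are
semistable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Proposition \ref{prop:sum} to $T$ and the stable summands $W_i$ of $V$. As
$\delta(V)=0=\delta(T)$, a direct sum of some of the $W_i$ is a complement of $T$. Any two
complements are isomorphic, by projection along $T$.

(2) Let $V$ be the sum, with $n\ge2$. If the $V_i$ are semistable, Proposition \ref{prop:sum}
with $W_i=V_i$ gives $\delta(T)\le\delta(V)=0$ for every subobject $T$, so $V$ is semistable. If
$V$ is polystable, then so is $V_i$, by (1) with $T=\bigoplus_{j\ne i}V_j$. The other two
implications follow from the definitions.
\end{proof}

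\section{Pullback of parabolic objects}\label{sec:pull}

\subsection{Valuations of the pullback}

Let $f:Y\to X$ have degree $d$, and let $V$ be an object on $(X,D)$. The space of meromorphic
sections of $f^*E$ is $f^*V=V\otimes_{\CC(X)}\CC(Y)$, which contains $V$. Take $y\in Y$ with local
parameter $w$. Let $m=m_y(f)$ be the multiplicity of $f$ at $y$, and let $(e_i)$ be an adapted
frame at $x=f(y)$ with weights $\alpha_i$. The parabolic pullback of \cite[Section 3]{AB} has, by
definition, the adapted frame $(w^{-\lfloor m\alpha_i\rfloor}e_i)$ at $y$, with weights
$m\alpha_i-\lfloor m\alpha_i\rfloor$. Equivalently,
\begin{equation}\label{eq:pull}
v_y\Big(\sum_i b_ie_i\Big)=\min_i\,(\ord_y b_i+m\alpha_i),\qquad b_i\in\CC(Y).
\end{equation}
In particular,
\begin{equation}\label{eq:restrict}
v_y(s)=m\,v_x(s)\qquad\text{for } s\in V.
\end{equation}
By \eqref{eq:pull}, a $\CC(Y)$-linear map $u$ from $f^*V$ to a parabolic bundle on $Y$ satisfies
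$v_y(u(s))\ge v_y(s)$ for all $s$ as soon as it does so for $s\in V$. Taking $u$ to be the
identity and using \eqref{eq:restrict}, we see that \eqref{eq:pull} is independent of the frame.

Extend $\nabla$ to $f^*V$ by the Leibniz rule. Outside $B$ this is the ordinary pullback, which is
holomorphic. The form $f^*(dt/t)$ is a unit at $y$ times $dw/w$, so \eqref{eq:restrict} also holds
on $V\otimes\Omega_X$. Hence $v_y(\nabla e_i)=m\,v_x(\nabla e_i)\ge v_y(e_i)$, which gives
\eqref{eq:log}. So $f^*V$ is an object on $(Y,B)$.

\begin{lemma}\label{lem:pull}
Pullback takes subobjects to subobjects and direct sums to direct sums, and
$(f\circ g)^*V=g^*f^*V$ for any further covering $g:M\to Y$. Moreover,
$\pdeg f^*V=d\cdot\pdeg V$.
\end{lemma}

\begin{proof}
For a subobject, apply \eqref{eq:pull} to an adapted frame of $V$ that extends one of the
subobject. For a direct sum, apply it to a union of adapted frames of the summands. For the
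composition, apply it twice; multiplicities multiply. Finally, the point $y$ adds
$\sum_i\lfloor m\alpha_i\rfloor$ to $\deg f^*E=d\deg E$ and carries weights with sum
$\sum_i(m\alpha_i-\lfloor m\alpha_i\rfloor)$. Its total contribution is $m\sum_i\alpha_i$, and the
multiplicities over $x$ add up to $d$.
\end{proof}

Suppose that $f$ is Galois with group $\Gamma$. Each $\gamma\in\Gamma$ acts on $f^*V$ by a
semilinear map $\gamma^*$, through the factor $\CC(Y)$, and the fixed vectors form $V$. This
action commutes with $\nabla$, and \eqref{eq:pull} gives
\begin{equation}\label{eq:galois}
v_y(\gamma^*s)=v_{\gamma(y)}(s).
\end{equation}
Thus the image $\gamma^*W$ of a subobject $W$ is its pullback by the automorphism $\gamma$. It has
the same slope as $W$, and it is stable if $W$ is.

By Galois descent for vector spaces \cite[Ch.~V, \S10, no.~4]{Bo}, every $\Gamma$-invariant
$\CC(Y)$-subspace $S\subset f^*V$ equals $f^*U$, where $U=S\cap V$. If $\nabla$ preserves $S$,
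then it preserves $S\cap V$, so $U$ is a subobject of $V$.

\subsection{Stability of the pullback}

\begin{theorem}\label{thm:pull}
An object $V$ is semistable (respectively, polystable) if and only if $f^*V$ is.
\end{theorem}

\begin{proof}
Choose $g:M\to Y$ such that $f\circ g$ is Galois. Then $g$ is Galois too, and the theorem for
$f\circ g$ and $g$ implies it for $f$. So assume that $f$ is Galois with group $\Gamma$.

\emph{From $V$ to $f^*V$.} Let $F$ be a nonzero subobject of $f^*V$. By \eqref{eq:stable} it
contains a stable subobject $W$ with $\mu(W)\ge\mu(F)$. The sum $\sum_{\gamma}\gamma^*W$ is
$\Gamma$-invariant, so it equals $f^*U$ for a nonzero subobject $U\subset V$. Proposition
\ref{prop:sum}, with $T=0$ and $c=\mu(W)$, shows that
\begin{equation}\label{eq:main}
\mu(F)\le\mu(W)\le\mu(f^*U)=d\,\mu(U),
\end{equation}
and that $f^*U$ is polystable if $\mu(W)=\mu(f^*U)$.

If $V$ is semistable, then \eqref{eq:main} gives $\mu(F)\le d\,\mu(V)=\mu(f^*V)$, so $f^*V$ is
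semistable. If $V$ is stable, take $F=f^*V$. Then \eqref{eq:main} gives $\mu(V)\le\mu(U)$, so
$U=V$ and equality holds throughout. Hence $f^*V$ is polystable. Taking direct sums, we get the
same conclusion for polystable $V$.

\emph{From $f^*V$ to $V$.} If $f^*V$ is semistable, then so is $V$, because pullback multiplies
the slope of every subobject by $d$.

Now let $f^*V$ be polystable. Then $V$ is semistable, so by \eqref{eq:stable} it has a stable
subobject $U$ of the same slope. We may assume that $U\ne V$. By Corollary \ref{cor:sum}(1), there
is an endomorphism $\pi$ of the object $f^*V$ which is a projection onto $f^*U$. By
\eqref{eq:galois}, each $\gamma^*\circ\pi\circ(\gamma^*)^{-1}$ is again such an endomorphism, and
therefore so is
$$
\overline\pi=\frac1d\sum_{\gamma\in\Gamma}\gamma^*\circ\pi\circ(\gamma^*)^{-1}.
$$
Since $\overline\pi$ commutes with $\Gamma$, it restricts to a projection of $V$ onto $U$. This
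restriction is a morphism by \eqref{eq:restrict}; let $U'$ be its kernel. The morphism
$(\overline\pi,1-\overline\pi):V\to U\oplus U'$ is inverse to addition, so $V=U\oplus U'$.
Hence $f^*V=f^*U\oplus f^*U'$, and $f^*U'$ is polystable of slope $\mu(f^*V)$ by Corollary
\ref{cor:sum}(1). By induction on the rank, $U'$ is polystable of slope $\mu(V)$. Thus $V$ is
polystable.
\end{proof}

\section{Direct image of parabolic objects}\label{sec:push}

\subsection{Valuations of the direct image}

Let $\phi:X\to Z$ have degree $n$, and let $V$ be an object of rank $r$ on $(X,D)$. The space
$\phi_*V$ of meromorphic sections of $\phi_*E$ is $V$ itself, viewed over $\CC(Z)$.

Take $z\in Z$. For $x\in\phi^{-1}(z)$, put $m_x=m_x(\phi)$, and choose a local parameter $t_x$ and
an adapted frame $(e_{x,i})$ with weights $\alpha_{x,i}$. The fiber of $\phi_*E$ at $z$ is
$\bigoplus_x E/E(-m_xx)$. The summand indexed by $x$ has the basis $t_x^ke_{x,i}$, where
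$0\le k<m_x$ and $1\le i\le r$. The parabolic direct image of \cite[Section 4]{AB} is defined by
declaring the union of these bases adapted, with weights $(k+\alpha_{x,i})/m_x$. Equivalently,
\begin{equation}\label{eq:push}
v_z(s)=\min_{x\in\phi^{-1}(z)}\frac{v_x(s)}{m_x}.
\end{equation}
To check this, note that both sides increase by $1$ when $s$ is multiplied by a local parameter
$t_z$ at $z$. So we may assume that $s$, as a section of $\phi_*E$, is holomorphic and nonzero at
$z$. Then both sides equal the least number $(k+\alpha_{x,i})/m_x$ for which $t_x^ke_{x,i}$ occurs
in the Taylor expansion of $s$ at a point $x$ over $z$.

Since $V\otimes_{\CC(X)}\Omega_X=V\otimes_{\CC(Z)}\Omega_Z$, the map $\nabla$ is also an operator
on $\phi_*V$. It is holomorphic outside $\Delta$, where $\phi$ is unramified and $\nabla$ has no
poles. As $\phi^*(dt_z/t_z)$ is a unit at $x$ times $dt_x/t_x$, formula \eqref{eq:push} also holds
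for sections with values in $1$-forms. Hence \eqref{eq:log} passes from $V$ to $\phi_*V$, which is
therefore an object on $(Z,\Delta)$.

\begin{lemma}\label{lem:push}
We have $\pdeg\phi_*V=\pdeg V$.
\end{lemma}

\begin{proof}
We compute as in \cite[Lemma 3.1]{BKP}. From $\chi(\phi_*E)=\chi(E)$ and the formulas of
Riemann--Roch and Riemann--Hurwitz,
$$
\deg\phi_*E=\deg E-r\sum_{x\in X}\frac{m_x-1}{2}.
$$
The weights make up the difference, because
$\sum_{k=0}^{m_x-1}(k+\alpha_{x,i})/m_x=\alpha_{x,i}+(m_x-1)/2$.
\end{proof}

\subsection{Stability of the direct image}

Let $\psi:M\to Z$ be the Galois closure of $\phi$. The $n$ embeddings of $\CC(X)$ in $\CC(M)$ over
$\CC(Z)$ give maps $\sigma_1,\dots,\sigma_n:M\to X$ with $\phi\circ\sigma_j=\psi$, each of degree
$(\deg\psi)/n$. For Galois $\phi$, the next statement appears in
\cite[Proposition 4.2 and Lemma 6.1]{AB}.

\begin{proposition}\label{prop:basechange}
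The objects $\psi^*\phi_*V$ and $\bigoplus_{j=1}^n\sigma_j^*V$ are isomorphic.
\end{proposition}

\begin{proof}
By Galois theory, the embeddings identify $\CC(X)\otimes_{\CC(Z)}\CC(M)$ with $\CC(M)^n$.
Tensoring with $V$ over $\CC(X)$, we get a $\CC(M)$-linear bijection
$$
u:\psi^*\phi_*V\longrightarrow\bigoplus_{j=1}^n\sigma_j^*V,
\qquad u(s)=(\sigma_1^*s,\dots,\sigma_n^*s)\ \text{ for } s\in V.
$$
It commutes with $\nabla$ on $V$, hence everywhere by the Leibniz rule. Take $p\in M$ and
$s\in V$, and put $x=\sigma_j(p)$ and $z=\psi(p)$. By \eqref{eq:restrict} and \eqref{eq:push},
$$
v_p(\sigma_j^*s)=m_p(\sigma_j)\,v_x(s)\ge m_p(\sigma_j)\,m_x\,v_z(s)=m_p(\psi)\,v_z(s).
$$
The last term is the valuation of $s$ in $\psi^*\phi_*V$. So $u$ is a morphism, by the observation
following \eqref{eq:restrict}. By Lemmas \ref{lem:pull} and \ref{lem:push}, its source and target
both have parabolic degree $\deg\psi\cdot\pdeg V$. Hence $u$ is an isomorphism by Lemma
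\ref{lem:degree}.
\end{proof}

\begin{theorem}\label{thm:push}
An object $V$ is semistable (respectively, polystable) if and only if $\phi_*V$ is.
\end{theorem}

\begin{proof}
Fix one of the two properties. By Theorem \ref{thm:pull} and Proposition \ref{prop:basechange},
$\phi_*V$ has it if and only if $\bigoplus_j\sigma_j^*V$ does. The summands have equal slope, so
by Corollary \ref{cor:sum}(2) this holds if and only if every $\sigma_j^*V$ has it. By Theorem
\ref{thm:pull} again, this holds if and only if $V$ has it.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Compatibility with the nonabelian Hodge correspondence}\label{sec:hodge}

We need only the definition of the correspondence \cite{Si}. A \emph{harmonic bundle} on
$X\setminus D$ is a Higgs bundle $(\mathcal E,\overline\partial,\theta)$ with a Hermitian metric
$h$ such that $\partial_h+\overline\partial+\theta+\theta^\dagger$ is flat. Here
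$\partial_h+\overline\partial$ is the Chern connection and $\theta^\dagger$ is the adjoint of
$\theta$. Then $(\mathcal E,\overline\partial+\theta^\dagger,\partial_h+\theta)$ is a holomorphic
bundle with a holomorphic connection. The harmonic bundle is \emph{tame} if the eigenvalues of
$\theta$ are bounded multiples of $dt/t$ near each puncture.

Let $E_*$ be a parabolic bundle with a Hermitian metric $h$ over $X\setminus D$. For a holomorphic
section $s$ of $E$ on a punctured neighborhood of $x$, put
$$
\rho_x(s)=\sup\{a\in\mathbb R\ :\ |s|_h=O(|t|^a)\text{ as }t\to0\}\in[-\infty,\infty].
$$
Formula \eqref{eq:val} defines $v_x(s)$ for such sections too, if essential singularities are
given order $-\infty$. Formulas \eqref{eq:pull} and \eqref{eq:push} remain valid: the proofs apply
to meromorphic germs, and for other sections both sides are $-\infty$. We say that $h$
\emph{induces} $E_*$ if $\rho_x=v_x$ for all $x\in X$. Outside $D$ this is automatic, since $h$ is
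smooth there.

A parabolic Higgs bundle $(E_*,\theta)$ and a parabolic connection $(E'_*,\nabla)$ are
\emph{matched} by a tame harmonic bundle if they restrict on $X\setminus D$ to its Higgs bundle and
its connection, and its metric induces both $E_*$ and $E'_*$. This relation is the nonabelian Hodge
correspondence.

Over $Y\setminus B$ we have the metric $f^*h$. Over a point $z\notin\Delta$, the fiber of
$\phi_*E$ is $\bigoplus_{\phi(x)=z}E_x$, and $\phi_*h$ denotes the orthogonal sum of the metrics.

\begin{lemma}\label{lem:growth}
If $h$ induces $E_*$, then $f^*h$ induces $f^*E_*$ and $\phi_*h$ induces $\phi_*E_*$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates at $y$ and $x=f(y)$ in which $f$ is $t=w^m$. Let $s$ be a
holomorphic section of $f^*E$ on a punctured disc at $y$. Expand it in an adapted frame at $x$,
and sort the Laurent terms by their exponents modulo $m$. This gives
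$s=\sum_{k=0}^{m-1}w^kf^*s_k$, with $s_k$ holomorphic on a punctured disc at $x$. By
\eqref{eq:pull},
$$
v_y(s)=\min_k\,(k+m\,v_x(s_k)).
$$
Each term of the sum is recovered from $s$ by
$$
w^ks_k(w^m)=\frac1m\sum_{\zeta^m=1}\zeta^{-k}s(\zeta w),
$$
an identity in the single Hermitian space $E_{w^m}$. So $|s|=O(|w|^a)$ if and only if every term
satisfies the same bound. Therefore $\rho_y(s)=\min_k(k+m\,\rho_x(s_k))=v_y(s)$.

A section $s$ of $\phi_*E$ on a punctured disc at $z$ is a collection of sections of $E$ on
punctured discs at the points $x$ over $z$. By the definition of $\phi_*h$, its norm is
$O(|t_z|^a)$ if and only if $|s|_h=O(|t_x|^{m_xa})$ near each $x$. Hence
$\rho_z(s)=\min_x\rho_x(s)/m_x$, which is $v_z(s)$ by \eqref{eq:push}.
\end{proof}

\begin{theorem}\label{thm:hodge}
Suppose that a tame harmonic bundle $\mathcal H$ on $X\setminus D$ matches $(E_*,\theta)$ with
$(E'_*,\nabla)$. Then $f^*\mathcal H$ is a tame harmonic bundle on $Y\setminus B$ matching
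$f^*(E_*,\theta)$ with $f^*(E'_*,\nabla)$, and $\phi_*\mathcal H$ is a tame harmonic bundle on
$Z\setminus\Delta$ matching $\phi_*(E_*,\theta)$ with $\phi_*(E'_*,\nabla)$.
\end{theorem}

\begin{proof}
Chern connections, adjoints and curvature commute with holomorphic pullback and with orthogonal
sums. Locally on $Z\setminus\Delta$, the direct image is the orthogonal sum of the pullbacks by
the $n$ local inverses of $\phi$. Hence $f^*\mathcal H$ and $\phi_*\mathcal H$ are harmonic, and
their Higgs bundles and connections are the pullbacks and direct images of those of $\mathcal H$.

By Sections \ref{sec:pull} and \ref{sec:push}, the pullbacks and direct images of $(E_*,\theta)$
and $(E'_*,\nabla)$ are parabolic Higgs bundles and connections that extend these across $B$ and
$\Delta$. In particular the Higgs fields have logarithmic poles, so both harmonic bundles are
tame. Lemma \ref{lem:growth}, applied to $E_*$ and to $E'_*$, shows that the metrics induce the
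required parabolic structures.
\end{proof}

\end{document}
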